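\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\integers}{\mathbb{Z}}
\newcommand{\series}{k\langle\langle X,Y\rangle\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Free group algebras: an elementary proof]{Free group algebras in
skew fields of ordered groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S\'anchez proved that the Malcev-Neumann skew field of fractions of the
group ring of a noncommutative ordered group contains a noncommutative
free group algebra over its center. We give a short proof that uses only
the construction of Malcev-Neumann series. In particular, the nilpotent
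case is not assumed. In every characteristic the free generators are
$1+(x+x^{-1})^{-1}$ and $1+(y+y^{-1})^{-1}$, for suitable group elements
$x$ and $y$.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the work on free objects in skew fields goes back to a conjecture
of Makar-Limanov \cite{MLconj}: a skew field that is finitely generated
and infinite dimensional over its center should contain a noncommutative
free algebra. A stronger version asks for the group algebra of a
noncommutative free group. The counterexample to the Kurosh problem
announced in \cite{Kurosh} would refute both versions in general, but
they are known to hold for large classes of skew fields.

One such class comes from ordered groups. Given a skew field $K$ and an
ordered group $(G,<)$, write $K(G)$ for the smallest skew subfield of the
Malcev-Neumann series ring $K((G;<))$ that contains $K[G]$. S\'anchez
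\cite{Sanchez} proved that $K(G)$ contains a noncommutative free group
algebra over its center whenever $G$ is not commutative.

His proof sorts ordered groups into three types according to their convex
subgroups. For two of the types he finds a free monoid in $G$ and applies
the Magnus-Fox embedding. For the remaining type he uses series rings of
crossed products to reach a nilpotent group, and quotes the result for
nilpotent groups from Figueiredo, Gon\c{c}alves and Shirvani
\cite{FGS96}. Free algebras in that case are due to Makar-Limanov
\cite{MLnil}. Ferreira, Gon\c{c}alves and S\'anchez \cite{FGS13} later
obtained symmetric generators. They keep the three types, and derive the
nilpotent case from a freeness criterion of Bell and Rogalski \cite{BR},
an argument of Lorenz \cite{Lorenz}, and a result of Lichtman that leads
from free algebras to free group algebras.

\medskip

We prove S\'anchez's theorem in full (Theorem~\ref{theo:main}) without
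any of these tools. There are two steps.
\begin{enumerate}[(a)]
\item Let $f(t)=1+(t+t^{-1})^{-1}$. If $\eta\xi=q\xi\eta$ with $q$
central and transcendental, then $f(\xi)$ and $f(\eta)$ freely generate a
free group algebra. We prove this by one induction on the number of
syllables of a group word.
\item Every noncommutative ordered group has elements $x,y>1$ such that
any equality between two monomials in $x,y$ also holds for $\xi,\eta$.
We prove this by counting conjugates of a commutator.
\end{enumerate}
By (b), a power series that vanishes at $(x,y)$ vanishes at $(\xi,\eta)$.
Hence (a) carries over to $f(x)$ and $f(y)$.

The alternative between a free monoid and nilpotent behavior, which
underlies (b), comes from \cite{Sanchez}, and so does the idea of lifting
freeness along a homomorphism. The elements $(x+x^{-1})^{-1}$ appear in
the free monoid case of \cite[Section~3]{FGS13}. Close to (a) are
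\cite[Theorem~1.1]{FGS13} and a theorem of Cauchon, which we know through
its statement in \cite[Section~2]{FGS14}. Cauchon works in characteristic
other than $2$, and his generators are a fractional linear function of
one variable and its conjugate by a rational function of the other. What
we contribute is the induction in (a), and the formulation and counting
proof of (b).

\medskip

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:technical}
contains a lemma on extension of scalars and step (a).
Section~\ref{sec:main} contains step (b) and the proof of the theorem.
Two consequences of the form of the generators are recorded in
Section~\ref{sec:consequences}.

\section{Preliminaries}\label{sec:prelim}

Let $C$ be a central subfield of a skew field. Nonzero elements $u,v$
\emph{freely generate a free group algebra over $C$} if the reduced group
words in $u,v$ form a $C$-linearly independent family. The
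\emph{syllables} of a reduced word are its maximal factors of the form
$u^m$ or $v^m$, with $m\neq0$.

\subsection{Ordered groups}

The order of an \emph{ordered group} $(G,<)$ is total and invariant under
multiplication on both sides. Thus inequalities can be conjugated and
multiplied together. Elements greater than $1$ are \emph{positive}, and
elements smaller than $1$ are \emph{negative}.

\subsection{Monomials}

A \emph{monomial} is an element $w$ of the free monoid on $X,Y$. Its
\emph{signature} is the triple $(i,j,\ell)$, where $i$ is the number of
letters $X$, $j$ is the number of letters $Y$, and $\ell$ is the number
of pairs consisting of a $Y$ and an $X$ somewhere to its right. A
\emph{swap} replaces a factor $YX$ by $XY$. It lowers $\ell$ by one, so
$\ell$ swaps turn $w$ into $X^iY^j$.

We call a pair $(x,y)$ of elements of a group \emph{separating} if the
value $w(x,y)$ of a monomial $w$ determines its signature. For example,
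two free generators of a free submonoid form a separating pair.

\subsection{Malcev-Neumann series rings}\label{sec:series}

The skew field $K((G;<))$ consists of the formal sums
$\sum_{g\in G}a_gg$, with $a_g\in K$, whose support is well ordered;
elements of $K$ commute with elements of $G$ \cite{Malcev},
\cite{Neumann}. Its construction rests on Neumann's lemma \cite{Neumann},
see also \cite[\S14]{Lam}: \emph{if $S$ is a well-ordered set of positive
elements of $G$, then $\bigcup_{n\geq1}S^n$ is well ordered, and no
element lies in infinitely many of the sets $S^n$.}

Let $k$ be a field and let $\series$ be the ring of noncommutative power
series. If $x,y\in G$ are positive, the lemma for $S=\{x,y\}$ shows that
substitution defines a morphism of $k$-algebras
\[
\varphi\colon\series\to k((G;<)),\qquad
\sum_w a_ww\mapsto\sum_w a_w\,w(x,y).
\]

We need a second substitution. Let $q$ be an indeterminate over $k$, let
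$C=k(q)$, and let $E=C((\xi))((\eta;\sigma))$ be the skew Laurent series
field, where $\sigma$ substitutes $q\xi$ for $\xi$. Thus $C$ is central
in $E$ and
\[
\eta\xi=q\xi\eta.
\]
A monomial $w$ of signature $(i,j,\ell)$ satisfies
\begin{equation}\label{eq:signature}
w(\xi,\eta)=q^\ell\xi^i\eta^j.
\end{equation}
Only finitely many monomials have given $i$ and $j$, so we obtain a
morphism of $k$-algebras
\[
\psi\colon\series\to E,\qquad
\sum_w a_ww\mapsto\sum_w a_w\,w(\xi,\eta).
\]

\section{Technical results}\label{sec:technical}

The first lemma allows us to work over the prime subfield. It is known
\cite[Lemma~1]{MLM}, \cite[Lemma~2.1]{GS}. We prove it by the classical
device of testing linear dependence with a Capelli polynomial.

\begin{lem}\label{lem:center}
Let $D$ be a skew field with center $Z$ and prime subfield $k$. If
$u,v\in D$ freely generate a free group algebra over $k$, then they do so
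over $Z$.
\end{lem}

\begin{proof}
Suppose that distinct reduced words $g_1,\dotsc,g_n$ are linearly
dependent over $Z$. After multiplying on both sides by a large power of
$u$, we may assume that each of them begins and ends with a syllable in
$u$. Choose $m\geq1$ such that $v^m$ is not a syllable of any of them.
The expression
\[
\sum_{\pi\in S_n}\sgn(\pi)\,
g_{\pi(1)}v^mg_{\pi(2)}v^m\dotsm v^mg_{\pi(n)}
\]
is $Z$-multilinear and alternating in $g_1,\dotsc,g_n$, so it vanishes.
But its $n!$ words are reduced, and they are distinct because cutting at
the syllables $v^m$ recovers $\pi$. This contradicts independence
over~$k$.
\end{proof}

The next result is step (a). As in \cite{Lorenz} and \cite{BR}, we use
that conjugation by $\eta$ moves the poles of a rational function of
$\xi$ along infinite orbits. Here this forces certain torsion
$C[\xi^{\pm1}]$-modules to be free over $C[\eta^{\pm1}]$, by the familiar
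decomposition into generalized eigenspaces. We apply this to the two
variables in turn.

\begin{prop}\label{prop:quantum}
Let $k$, $C$ and $E$ be as in Section~\ref{sec:series}, and let $\bar k$
be an algebraic closure of $k$. Suppose that $f\in k(t)$ has both a zero
and a pole in $\bar k\setminus\{0\}$. Then $u=f(\xi)$ and $v=f(\eta)$
freely generate a free group algebra over $C$.
\end{prop}

\begin{proof}
Let $W_n$ be the set of reduced words $\dotsm u^{m_3}v^{m_2}u^{m_1}$ with
$n$ syllables, the rightmost one a power of $u$, and let $W_0=\{1\}$.
Right multiplication by a large power of $u$ carries any finite set of
reduced words into $\bigcup_nW_n$. It therefore suffices to prove that
the words in this union are linearly independent over $C$.

Consider the subring
$R=\bigoplus_{j\in\integers}C[\xi^{\pm1}]\eta^j
=\bigoplus_{j\in\integers}\eta^jC[\xi^{\pm1}]$ of $E$ and the left
$R$-submodules
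\[
L_{-1}=0,\qquad L_n=RW_0+RW_1+\dotsb+RW_n
\]
of $E$. Put $z_n=\xi$ for even $n$ and $z_n=\eta$ for odd $n$. Then
$W_{n+1}$ consists of the words $f(z_n)^mw$ with $m\neq0$ and $w\in W_n$.
We claim that, for all $n\geq0$,
\begin{itemize}
\item[$(*_n)$] \emph{$L_n/L_{n-1}$ is a free $C[z_n^{\pm1}]$-module, and
the words of $W_n$ represent distinct members of a basis.}
\end{itemize}
This gives the required independence: in a nontrivial relation, take the
largest $n$ for which a word of $W_n$ occurs, and reduce modulo
$L_{n-1}$.

Since $L_0=R$, statement $(*_0)$ holds. Assume $(*_n)$. We write the
inductive step for $z_n=\xi$; for $z_n=\eta$, interchange $\xi$ and
$\eta$ and replace $q$ by $q^{-1}$.

\smallskip
\emph{The words of $W_{n+1}$ are $C$-linearly independent modulo $L_n$.}
Suppose that a linear combination $e$ of them lies in $L_n$. Write it as
a finite sum $e=\sum_{w\in W_n}h_w(\xi)w$, where each $h_w\in C(t)$ is a
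$C$-linear combination of the powers $f^m$, $m\neq0$. Choose a nonzero
polynomial $p$ such that all $ph_w$ are polynomials. Then
\[
p(\xi)e=\sum_{w\in W_n}(ph_w)(\xi)\,w
\]
is an equation in the $C[\xi^{\pm1}]$-module $L_n$. Comparing coordinates
in the basis given by $(*_n)$, we see that $p$ divides $ph_w$ in
$C[t^{\pm1}]$. That is, $h_w\in C[t^{\pm1}]$. However, a nontrivial
combination of the $f^m$, $m\neq0$, has a pole in $\bar k\setminus\{0\}$.
Indeed, if a positive exponent occurs, the largest one dominates at a
pole of $f$; otherwise the smallest one dominates at a zero of $f$. Hence
all the coefficients of our combination are zero.

\smallskip
\emph{The module $L_{n+1}/L_n$ is free over $C[\eta^{\pm1}]$.} Let $T$ be
its $C[\xi^{\pm1}]$-submodule generated by the classes of $W_{n+1}$, so
that $L_{n+1}/L_n=\sum_{j\in\integers}\eta^jT$. We show that this sum is
direct. Suppose that $\sum_{j\in J}\eta^je_j=0$, with $J$ finite and
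$e_j\in T$. The class of $f(\xi)^mw$, for $w\in W_n$, is annihilated by
the denominator of $f^m$ evaluated at $\xi$. Hence there is a nonzero
$p\in k[t]$ with $p(\xi)e_j=0$ for all $j\in J$. Since $\xi$ is
invertible in $R$, we may assume that $p(0)\neq0$.

The roots of $p$ are nonzero and algebraic over $k$, while $q$ is
transcendental. Therefore the polynomials $p(q^jt)$ are pairwise coprime
in $C[t]$. As $p(q^j\xi)\eta^j=\eta^jp(\xi)$, the element
\[
\eta^je_j=-\sum_{i\in J\setminus\{j\}}\eta^ie_i
\]
is annihilated both by $p(q^j\xi)$ and by
$\prod_{i\in J\setminus\{j\}}p(q^i\xi)$. So it is zero.

Thus $L_{n+1}/L_n=\bigoplus_j\eta^jT$. Since $\eta$ acts bijectively,
every $C$-basis of $T$ is a $C[\eta^{\pm1}]$-basis of $L_{n+1}/L_n$. By
the first part, the classes of $W_{n+1}$ can be completed to a $C$-basis
of $T$. This proves $(*_{n+1})$.
\end{proof}

\section{Main result}\label{sec:main}

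We now prove the theorem of \cite{Sanchez}, in a form that specifies the
generators.

\begin{theo}\label{theo:main}
For every skew field $K$ and every noncommutative ordered group $(G,<)$,
the skew field $K(G)$ contains a noncommutative free group algebra over
its center $Z$. More precisely:
\begin{enumerate}[\rm(1)]
\item $G$ contains a separating pair $(x,y)$ of positive elements.
\item For every such pair, $1+(x+x^{-1})^{-1}$ and $1+(y+y^{-1})^{-1}$
freely generate a free group algebra over $Z$.
\end{enumerate}
\end{theo}

\subsection{Separating pairs}

Each swap contributes one conjugate of a commutator. If such conjugates
can be counted, then so can swaps.

\begin{lem}\label{lem:count}
Let $x,y,c$ be elements of a group with $yx=xyc$. Suppose that a product
of $m$ conjugates of $c$ never equals a product of $n$ conjugates of $c$
when $m>n\geq0$. Then $(x,y)$ is separating.
\end{lem}

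\begin{proof}
We have $g\,yx\,h=(g\,xy\,h)(h^{-1}ch)$ for all $g,h$. Hence, if $r$
swaps turn a monomial $w_1$ into $w_2$, then $w_2(x,y)^{-1}w_1(x,y)$ is a
product of $r$ conjugates of $c$.

Let $w$ have signature $(i,j,\ell)$ and value $g$. Then $i$ swaps turn
$Yw$ into $wY$, $j$ swaps turn $wX$ into $Xw$, and $\ell$ swaps turn $w$
into $X^iY^j$. Thus
\[
(gy)^{-1}yg,\qquad (xg)^{-1}gx,\qquad (x^iy^j)^{-1}g
\]
are products of $i$, $j$ and $\ell$ conjugates of $c$, respectively. By
hypothesis, $g$ determines $i$ and $j$, and then also $\ell$.
\end{proof}

When the count fails in an ordered group, we shall obtain a free monoid.
The next lemma is the usual ping-pong argument for monoids; compare
\cite{Rosenblatt}, \cite[Lemma~8]{LMR} and
\cite[Sections~3.2 and~3.3]{Sanchez}.

\begin{lem}\label{lem:pingpong}
Let $a,b$ be elements of an ordered group $(G,<)$ such that $a>1$ and
$ba^{n+1}b^{-1}\leq a^n$ for some $n\geq1$. Then $G$ contains two
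positive elements that freely generate a free monoid.
\end{lem}

\begin{proof}
For every $s\geq1$ we have $ba^{(n+1)s}b^{-1}\leq a^{ns}$. Using this $n$
times gives $b^na^{(n+1)^n}b^{-n}\leq a^{n^n}$. Since $(n+1)^n\geq2n^n$,
we may replace $a,b$ by $a^{n^n},b^n$ and assume that
\[
ba^2b^{-1}\leq a.
\]
In particular $b\neq1$. Put $x=b$ and $y=ab$. If $b>1$, both are
positive. If $b<1$, then $ba^2\leq ab<a$, so $ba<1$ and hence $ab<1$;
both are negative. In either case no nonempty monomial has value $1$.

By induction, a monomial of length $r$ has value $gb^r$ with
$1\leq g<a^2$. Indeed, prefixing $X$ replaces $g$ by $bgb^{-1}$, which
lies in the interval $[1,a)$, and prefixing $Y$ replaces $g$ by
$abgb^{-1}$, which lies in $[a,a^2)$. These intervals are disjoint, so
monomials of equal length with different first letters have different
values.

Suppose that two distinct monomials have the same value. Cancel their
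longest common prefix, and call the remainders $w,w'$. Neither is empty,
since the other would have value $1$. Then $ww'$ and $w'w$ have equal
length, different first letters and the same value, a contradiction. Thus
$x,y$ freely generate a free monoid. So do $x^{-1},y^{-1}$, and one of
these two pairs is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}\,{\rm(1)}]
Choose noncommuting $x,y\in G$. After inverting and interchanging them as
needed, we have $x,y>1$ and $yx=xyc$ with $c>1$. If the hypothesis of
Lemma~\ref{lem:count} holds, we are done. Otherwise
\[
c_1\dotsm c_m=d_1\dotsm d_n,\qquad m>n,
\]
where all factors are conjugates of $c$. They are positive, so $n\geq1$.
Let $a$ be the smallest of $c_1,\dotsc,c_m$. The largest of
$d_1,\dotsc,d_n$ is a conjugate $b^{-1}ab$ of $a$, and
\[
a^{n+1}\leq c_1\dotsm c_m=d_1\dotsm d_n\leq b^{-1}a^nb.
\]
Lemma~\ref{lem:pingpong} now gives two positive free generators of a free
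monoid, and these form a separating pair.
\end{proof}

\subsection{The free group algebra}

\begin{proof}[Proof of Theorem~\ref{theo:main}\,{\rm(2)}]
Let $k$ be the prime subfield of $K$, so that
$k((G;<))\subseteq K((G;<))$. Let $\varphi$ and $\psi$ be the
substitutions of Section~\ref{sec:series}. We claim that
\begin{equation}\label{eq:kernels}
\ker\varphi\subseteq\ker\psi.
\end{equation}
Let $\sum_wa_ww\in\ker\varphi$. Then the $a_w$ add up to zero over each
fiber of the map $w\mapsto w(x,y)$. Since $(x,y)$ is separating, the
finite set of monomials with a given signature is a union of such fibers.
So the $a_w$ add up to zero over that set too, and
\eqref{eq:signature} gives $\psi(\sum_wa_ww)=0$.

Now put
\[
f(t)=1+(t+t^{-1})^{-1}=\frac{1+t+t^2}{1+t^2}.
\]
The numerator and denominator are nonconstant, have constant term $1$,
and differ by $t$. Hence they are coprime in every characteristic, and
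$f$ has a zero and a pole in $\bar k\setminus\{0\}$. Moreover, $f(X)$ and
$f(Y)$ are units of $\series$. They are sent by $\varphi$ to
$f(x),f(y)\in K(G)$, and by $\psi$ to $f(\xi),f(\eta)$.

By Proposition~\ref{prop:quantum}, no nontrivial $k$-linear combination
of reduced group words in $f(X),f(Y)$ lies in $\ker\psi$. By
\eqref{eq:kernels}, none lies in $\ker\varphi$. Thus $f(x)$ and $f(y)$
freely generate a free group algebra over $k$, and by
Lemma~\ref{lem:center} they do so over $Z$.
\end{proof}

\subsection{Remarks}

The same proof works for any $f=r/s$, where $r,s\in k[t]$ are coprime,
nonconstant, and have nonzero constant terms. In characteristic other
than $2$ one can therefore use the generators $(1+x)(1-x)^{-1}$ and
$(1+y)(1-y)^{-1}$.

Proposition~\ref{prop:quantum} shows in particular that the reduced group
words in $f(X),f(Y)$ are linearly independent in $\series$. This is why
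the free monoid case needs no appeal to the Magnus-Fox embedding.

\section{Some consequences}\label{sec:consequences}

For many groups, among them all residually torsion-free nilpotent groups,
any two noncommuting elements will do.

\begin{coro}
Let $K$ be a skew field and $(G,<)$ an ordered group. Suppose that
$x,y\in G$ generate a subgroup $H$ that has a noncommutative torsion-free
nilpotent quotient. Then $1+(x+x^{-1})^{-1}$ and $1+(y+y^{-1})^{-1}$
freely generate a free group algebra over the center of $K(G)$.
\end{coro}

\begin{proof}
Inverting $x$ or $y$ changes neither $H$ nor the two elements, so we may
assume that $x,y>1$. Write $yx=xyc$. The image of $c$ in the given
quotient is nontrivial. The upper central factors of a torsion-free
nilpotent group are torsion-free \cite[5.2.19]{Robinson}, so in a further
quotient $c$ becomes central of infinite order. There a product of $m$
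conjugates of $c$ becomes $c^m$. Hence Lemma~\ref{lem:count} applies in
$H$, and Theorem~\ref{theo:main}(2) gives the result.
\end{proof}

When $K$ is commutative, the $K$-linear involution of $K[G]$ that inverts
the elements of $G$ extends to $K(G)$ \cite[Section~2]{FGS13}. Granting
this, we recover the main result of \cite{FGS13} for ordered groups.

\begin{coro}
Let $K$ be a field and $(G,<)$ a noncommutative ordered group. Then
$K(G)$ contains a free group algebra of rank two over its center whose
free generators are fixed by this involution.
\end{coro}

\begin{proof}
The involution fixes $x+x^{-1}$ and $y+y^{-1}$, and therefore the
generators in Theorem~\ref{theo:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
J.~P. Bell and D.~Rogalski.
\newblock Free subalgebras of quotient rings of Ore extensions.
\newblock arXiv:1101.5829, 2011.

\bibitem{FGS13}
V.~O. Ferreira, J.~Z. Gon\c{c}alves, and J.~S\'anchez.
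\newblock Free symmetric group algebras in division rings generated by
poly-orderable groups.
\newblock arXiv:1206.7013, 2012.

\bibitem{FGS14}
V.~O. Ferreira, J.~Z. Gon\c{c}alves, and J.~S\'anchez.
\newblock Free symmetric algebras in division rings generated by
enveloping algebras of Lie algebras.
\newblock arXiv:1406.3078, 2014.

\bibitem{FGS96}
L.~M.~V. Figueiredo, J.~Z. Gon\c{c}alves, and M.~Shirvani.
\newblock Free group algebras in certain division rings.
\newblock {\em J. Algebra}, 185(2):298--313, 1996.

\bibitem{GS}
J.~Gon\c{c}alves and M.~Shirvani.
\newblock On free group algebras in division rings with uncountable
center.
\newblock {\em Proc. Amer. Math. Soc.}, 124(3):685--687, 1996.

\bibitem{Lam}
T.~Y. Lam.
\newblock {\em A First Course in Noncommutative Rings}.
\newblock Springer-Verlag, New York, second edition, 2001.

\bibitem{LMR}
P.~Longobardi, M.~Maj, and A.~H. Rhemtulla.
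\newblock Groups with no free subsemigroups.
\newblock {\em Trans. Amer. Math. Soc.}, 347(4):1419--1427, 1995.

\bibitem{Lorenz}
M.~Lorenz.
\newblock On free subalgebras of certain division algebras.
\newblock {\em Proc. Amer. Math. Soc.}, 98(3):401--405, 1986.

\bibitem{MLconj}
L.~Makar-Limanov.
\newblock On free subobjects of skew fields.
\newblock In {\em Methods in ring theory (Antwerp, 1983)}, pages
281--285. Reidel, Dordrecht, 1984.

\bibitem{MLnil}
L.~Makar-Limanov.
\newblock On group rings of nilpotent groups.
\newblock {\em Israel J. Math.}, 48(2-3):244--248, 1984.

\bibitem{MLM}
L.~Makar-Limanov and P.~Malcolmson.
\newblock Free subalgebras of enveloping fields.
\newblock {\em Proc. Amer. Math. Soc.}, 111(2):315--322, 1991.

\bibitem{Malcev}
A.~I. Malcev.
\newblock On the embedding of group algebras in division algebras.
\newblock {\em Doklady Akad. Nauk SSSR (N.S.)}, 60:1499--1501, 1948.

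\bibitem{Neumann}
B.~H. Neumann.
\newblock On ordered division rings.
\newblock {\em Trans. Amer. Math. Soc.}, 66:202--252, 1949.

\bibitem{Kurosh}
OpenAI.
\newblock A counterexample to Kurosh's division-ring problem.
\newblock Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Robinson}
D.~J.~S. Robinson.
\newblock {\em A Course in the Theory of Groups}.
\newblock Springer-Verlag, New York, second edition, 1996.

\bibitem{Rosenblatt}
J.~M. Rosenblatt.
\newblock Invariant measures and growth conditions.
\newblock {\em Trans. Amer. Math. Soc.}, 193:33--52, 1974.

\bibitem{Sanchez}
J.~S\'anchez.
\newblock Free group algebras in Malcev-Neumann skew fields of fractions.
\newblock arXiv:1107.2429, 2011.

\end{thebibliography}

\end{document}
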